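\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}

\newcommand{\fA}{\ensuremath{\mathfrak{A}}}
\newcommand{\Z}{\ensuremath{\mathbb{Z}}}
\newcommand{\cGC}{\ensuremath{\mathcal{GC}}}
\newcommand{\cE}{\ensuremath{\mathcal{E}}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}
\title{Finite Satisfiability in the Guarded Two-Variable Fragment
with Counting Quantifiers: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Pratt-Hartmann's theorem that finite
satisfiability in the guarded two-variable fragment with counting
quantifiers can be decided in exponential time. A formula has a finite
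model exactly when an exponentially large graph has a closed walk,
through a given vertex, on which each label occurs as often as its
inverse. The same graph gives Kazakov's bound for satisfiability.
\end{abstract}

\section{Introduction}
\label{sec:intro}
The \emph{guarded two-variable fragment with counting quantifiers},
$\cGC^2$, is a fragment of first-order logic with equality in which one
may compare with a constant the number of neighbours of an element that
have a given property. Some of its formulas have only infinite models,
so satisfiability and finite satisfiability are different problems.
Kazakov~\cite{kazakov} placed the first in EXPTIME.
Pratt-Hartmann~\cite{ph} did the same for the second, extending a result
of Lutz, Sattler and Tendera~\cite{lst} on the description logic
$\mathcal{ALCQI}$. Both bounds are optimal, even without
counting~\cite{graedel}. In this paper we give a simpler proof of
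Pratt-Hartmann's theorem. As in~\cite{ph}, numbers are written in binary.

A proof has two obstacles to overcome. An element has too many possible
neighbourhoods for each to be given its own unknown; and a numerical
solution must be turned into a structure without prescribing two
different relationships for the same pair. The proof in~\cite{ph} meets
the first by recursively bisecting lists of types, with separate
equations for invertible and non-invertible `messages'. It meets the
second by colouring the model and by splitting the elements of each type
into three classes. Conditional constraints arise, and are removed using
a bound on the solutions of integer programs. The closest later work is
that of Benedikt, Lu and Tan~\cite{blt}, who prove the EXPTIME bound for
a stronger logic, with local Presburger quantifiers. They characterize
finite satisfiability by matching conditions on sums of neighbourhood
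vectors, and remove multiple edges by repeated duplication and swapping.
To test the conditions, they use a separate lemma which represents the
Kleene star of the solution set of an integer linear system by an
exponentially larger system, again with a conditional constraint.

Our argument, which concerns only $\cGC^2$, runs as follows. An element
inspects the other elements one at a time, remembering only its own type
and a vector of bounded counters. This is a walk in a graph of
exponential size. A finite model thus gives a closed walk on which every
2-type is read as often as its inverse. Conversely, one explicit formula
turns any such walk into a model. All 2-types are handled alike, and we
need no colouring, no semilinear sets, no conditional constraints and no
bound on integer solutions. We quote just two results: Euler's theorem on
closed walks, and the polynomial-time solvability of linear programs.

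The ingredients have precedents. Passing from integer to rational
solutions by homogeneity is common to~\cite{calvanese,lst,ph}. Vectors of
partial counts are used in~\cite{ph}, and Lemmas~\ref{lma:necessary}
and~\ref{lma:sufficient} are a form of the matching criterion
of~\cite{blt}. Describing the runs of an automaton by connected flows is
standard~\cite{ssmh}. Lemma~\ref{lma:ptime} is essentially the zero-cycle
test of Kosaraju and Sullivan~\cite{ks} (see also~\cite{cm}). The model in
Lemma~\ref{lma:sufficient} is a covering graph of the kind obtained from
voltage assignments~\cite{gt}; related coverings were used for guarded
logics by Otto~\cite{otto}. Our contribution is to combine these devices
so that the rest of the machinery becomes unnecessary.

Section~\ref{sec:prelim} fixes the language and a normal form.
Section~\ref{sec:trans} associates a graph with each formula, and
Section~\ref{sec:main} proves the theorem. Section~\ref{sec:sat}, which is
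not needed for that proof, recovers Kazakov's result.

\section{Preliminaries}
\label{sec:prelim}
Formulas are built from the variables $x$ and $y$, the equality symbol
$\approx$, and predicates of arity at most two. Constants and function
symbols are excluded. A \emph{guard-atom} is an atom $r(x,y)$ or
$r(y,x)$, where $r$ is a binary predicate or $\approx$. A \emph{counting
quantifier} is one of $\exists_{\leq D}$, $\exists_{\geq D}$,
$\exists_{=D}$, with $D$ a positive integer. The formulas of $\cGC^2$ are
generated from atoms by the Boolean connectives and the following rules,
in which $u$ is $x$ or $y$:
\begin{enumerate}
\item from $\theta$ with at most one free variable, form
$\exists u\,\theta$ or $\forall u\,\theta$;
\item from $\theta$ and a guard-atom $\gamma$, form
$\forall u(\gamma\rightarrow\theta)$, $\exists u(\gamma\wedge\theta)$ or
$Qu(\gamma\wedge\theta)$, where $Q$ is a counting quantifier.
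\end{enumerate}
We write $\lVert\psi\rVert$ for the length of $\psi$. `Exponential' means
bounded by $2^{p(\lVert\psi\rVert)}$ for a fixed polynomial $p$.

We begin by removing nested quantifiers, using the familiar renaming
technique of Scott (cf.~\cite{kazakov}).

\begin{lemma}
\label{lma:nf}
From a $\cGC^2$-formula $\psi$ we can compute in polynomial time a sentence
$\phi=\forall x\,\alpha$, satisfiable over the same domains as $\psi$, in
which $\alpha$ is a Boolean combination of atoms not involving $y$ and of
formulas
\[
Q_i y\,\chi_i(x,y)\qquad(1\leq i\leq m).
\]
Here each $Q_i$ is a counting quantifier, and each $\chi_i$ is the
conjunction of a guard-atom and a quantifier-free formula.
\end{lemma}
\begin{proof}
Replace $\psi$ by the sentence $\exists x\exists y(r_0(x,y)\wedge\psi)$,
with $r_0$ new. Delete vacuous quantifiers, express $\forall$ by
$\exists$ and negation, and write each guarded $\exists$ as
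$\exists_{\geq1}$. Now repeatedly treat an innermost quantified
subformula $\eta$ as follows, with new predicates $p$, $q$, $r$ each time.
\begin{itemize}
\item If $\eta$ is $Qy(\gamma\wedge\theta)$, replace it by $p(x)$ and
record the formula $p(x)\leftrightarrow\eta$. If $\eta$ binds $x$ instead,
replace it by $p(y)$, and exchange $x$ and $y$ in $\eta$ before recording.
\item If $\eta$ is a sentence $\exists u\,\theta(u)$, replace it by a
0-ary predicate $q$ and record
\[
(\theta(x)\rightarrow q)\wedge
\bigl(q\rightarrow\exists_{\geq1}y\,(r(x,y)\wedge\theta(y))\bigr).
\]
\end{itemize}
Let $\alpha$ be the conjunction of the recorded formulas and of what
finally remains of $\psi$. In a model of $\forall x\,\alpha$, each $p$
and $q$ is equivalent to the formula it replaced, so $\psi$ holds.
Conversely, a model of $\psi$ expands to a model of $\forall x\,\alpha$:
interpret each $p$ and $q$ by the formula it replaced, and each $r$ as the
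total relation.
\end{proof}

The 0-ary predicates of $\phi$ have only exponentially many truth
assignments, which we can try one by one. So we may suppose that they
have been replaced by $\top$ and $\bot$. Fix such a $\phi$, and let $C$ be
the largest subscript of any $Q_i$. All structures interpret the
predicates of $\phi$.

A \emph{1-type} assigns truth values to the equality-free atoms in the
variable $x$, including those of the form $r(x,x)$. A \emph{2-type} does
the same for the equality-free atoms in the variables $x$ and $y$. In a
structure $\fA$, an element $a$ has a 1-type $\tp^\fA[a]$, and a pair of
\emph{distinct} elements $a,b$ has a 2-type $\tp^\fA[a,b]$. Exchanging $x$
and $y$ in a 2-type $\tau$ gives its \emph{inverse} $\tau^{-1}$. We write
$\tp_1(\tau)$ for the 1-type contained in $\tau$, and put
$\tp_2(\tau)=\tp_1(\tau^{-1})$. A 2-type is \emph{null} if it makes all
the atoms $r(x,y)$ and $r(y,x)$ false. Any two 1-types can be joined by
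exactly one null 2-type.

\begin{notation}
For a 1-type $\pi$, the vector $\bc_\pi\in\{0,1\}^m$ has $i$th entry $1$
if $\pi$ makes $\chi_i(x,x)$ true. For a 2-type $\tau$, the vector
$\bc_\tau\in\{0,1\}^m$ has $i$th entry $1$ if $\tau$, together with
$x\not\approx y$, makes $\chi_i(x,y)$ true. We write $\bu\oplus\bv$ for
the vector with entries $\min(u_i+v_i,\,C+1)$.
\end{notation}

Since every $\chi_i$ has a guard-atom as a conjunct,
$\bc_\tau=\mathbf{0}$ whenever $\tau$ is null.

\section{Transformation into a graph problem}
\label{sec:trans}
A \emph{state} is a pair $(\pi,\bu)$, where $\pi$ is a 1-type and
$\bu\in\{0,\ldots,C+1\}^m$. It is \emph{accepting} if $\alpha$ comes out
true when its atoms are evaluated by $\pi$, and each $Q_iy\,\chi_i$ is
evaluated as though exactly $u_i$ elements $y$ satisfied $\chi_i$.

\begin{definition}
The vertices of the directed graph $G$ are the states and one further
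vertex $o$. Its edges, which may be loops or parallel, are:
\[
\begin{array}{ll}
o\longrightarrow(\pi,\bc_\pi)
  & \text{for each 1-type $\pi$;}\\[3pt]
(\pi,\bu)\stackrel{\tau}{\longrightarrow}(\pi,\bu\oplus\bc_\tau)
  & \text{for each state $(\pi,\bu)$ and each $\tau$ with
          $\tp_1(\tau)=\pi$;}\\[3pt]
(\pi,\bu)\longrightarrow o
  & \text{for each accepting state $(\pi,\bu)$.}
\end{array}
\]
Only the edges of the second kind carry labels. A \emph{tour} is a
non-empty walk from $o$ to $o$; it may repeat vertices and edges. A tour
is \emph{balanced} if each 2-type $\tau$ occurs on it as a label exactly
as many times as $\tau^{-1}$.
\end{definition}

There are exponentially many types and $(C+2)^m$ vectors $\bu$, where
$m$ and $\log C$ are at most $\lVert\phi\rVert$. Hence $G$ can be
constructed in exponential time.

A \emph{star} is a list $(\pi;\tau_1,\ldots,\tau_n)$, with $n\geq0$ and
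$\tp_1(\tau_j)=\pi$ for all $j$. It determines a walk which goes from $o$
to $(\pi,\bc_\pi)$ and then follows the labels $\tau_1,\ldots,\tau_n$.
Call the star \emph{good} if this walk ends in an accepting state, from
which it can return to $o$. Cutting at the visits to $o$, we see that
\emph{a tour is the same thing as a non-empty finite sequence of good
stars}.

\begin{lemma}
\label{lma:star}
Let $a,b_1,\ldots,b_n$ be distinct elements of a structure $\fA$, and
suppose that $\tp^\fA[a,b]$ is null for every other element $b$. Then
$\fA\models\alpha[a]$ if and only if the star
$(\tp^\fA[a];\tp^\fA[a,b_1],\ldots,\tp^\fA[a,b_n])$ is good.
\end{lemma}
\begin{proof}
Write the star as $(\pi;\tau_1,\ldots,\tau_n)$. The number of $b$ with
$\fA\models\chi_i[a,b]$ is the $i$th entry of
$\bc_\pi+\bc_{\tau_1}+\cdots+\bc_{\tau_n}$, where $\bc_\pi$ accounts for
$b=a$. The walk ends at $(\pi,\bu)$, where $\bu$ is this sum with its
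entries capped at $C+1$. Capping does not affect any comparison with a
number at most $C$.
\end{proof}

\section{Main result}
\label{sec:main}
\begin{lemma}
\label{lma:necessary}
If $\phi$ has a finite model, then $G$ has a balanced tour.
\end{lemma}
\begin{proof}
Let $\fA$ be a finite model. For each element $a$, form the star which
lists $\tp^\fA[a,b]$ for all $b\neq a$. These stars are good by
Lemma~\ref{lma:star}, so together they form a tour. It has one label
$\tp^\fA[a,b]$ for each ordered pair of distinct elements. Since
$\tp^\fA[b,a]=\tp^\fA[a,b]^{-1}$, it is balanced.
\end{proof}

\begin{lemma}
\label{lma:sufficient}
If $G$ has a balanced tour, then $\phi$ has a finite model.
\end{lemma}
\begin{proof}
Let the tour consist of the good stars $S_1,\ldots,S_K$, with 1-types
$\pi_1,\ldots,\pi_K$. Let $\tau_1,\ldots,\tau_N$ be the sequence of all
its labels, and let the $j$th label belong to the star $S_{s(j)}$.
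By balance, there is a permutation $\sigma$ of $\{1,\ldots,N\}$ with
$\tau_{\sigma(j)}=\tau_j^{-1}$ for all $j$. We define $\fA$ on the domain
\[
A=\{1,\ldots,K\}\times\Z_{N+1}\times\{0,1\}.
\]
Give the elements $(k,g,0)$ and $(k,g,1)$ the 1-type $\pi_k$. For each
$j\in\{1,\ldots,N\}$ and $g\in\Z_{N+1}$, \emph{join} two elements by setting
\begin{equation}
\label{eq:join}
\tp^\fA\bigl[\,(s(j),\,g,\,0),\ (s(\sigma(j)),\,g+j,\,1)\,\bigr]=\tau_j.
\end{equation}
Give all remaining pairs null 2-types.

This is well defined. The elements in~\eqref{eq:join} differ in their
third coordinates, and their second coordinates determine $g$ and $j$, so
no pair is joined twice. The 1-types agree, because
$\tp_1(\tau_j)=\pi_{s(j)}$ and
$\tp_2(\tau_j)=\tp_1(\tau_{\sigma(j)})=\pi_{s(\sigma(j))}$.

The element $(k,g,0)$ is joined to one element for each $j$ with
$s(j)=k$, and sees it with 2-type $\tau_j$. The element $(k,g,1)$ is
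joined to one element for each $j$ with $s(\sigma(j))=k$, namely
$(s(j),g-j,0)$, and sees it with 2-type $\tau_j^{-1}=\tau_{\sigma(j)}$.
As $\sigma$ is a permutation, in both cases these 2-types are exactly the
labels of $S_k$, with their multiplicities. By Lemma~\ref{lma:star},
every element satisfies $\alpha$.
\end{proof}

It remains to look for a balanced tour. We use two classical facts. By
Euler's theorem, if in a finite directed multigraph every vertex has equal
in- and out-degree, and every edge is reachable from a vertex $o$, then
some walk from $o$ to $o$ uses each edge exactly once. By Khachiyan's
theorem~\cite{khachiyan}, one can decide in polynomial time whether a
system of linear equations and non-strict inequalities with integer
coefficients has a rational solution.

\begin{lemma}
\label{lma:ptime}
Whether $G$ has a balanced tour can be decided in time polynomial in the
size of $G$.
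\end{lemma}
\begin{proof}
For a set $F$ of edges, let $\cE(F)$ be the following homogeneous system
in unknowns $z_e\geq0$ ($e\in F$), with one equation for each vertex $v$
and one for each 2-type $\tau$:
\[
\sum_{e\text{ enters }v}z_e=\sum_{e\text{ leaves }v}z_e,
\qquad\qquad
\sum_{e\text{ has label }\tau}z_e=\sum_{e\text{ has label }\tau^{-1}}z_e.
\]
Start with all the edges of $G$ in $F$. For as long as possible, delete
from $F$ an edge $e$ such that either
\begin{enumerate}
\item[(i)] $e$ is not reachable from $o$ along edges of $F$, or
\item[(ii)] $\cE(F)$ has no rational solution with $z_e\geq1$.
\end{enumerate}
This takes polynomial time, by Khachiyan's theorem. We claim that $G$ has
a balanced tour if and only if $F$ is non-empty at the end.

Suppose that there is a balanced tour. While $F$ contains all its edges,
they are reachable from $o$, and the numbers of times the tour uses each
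edge solve $\cE(F)$. So none of its edges is ever deleted.

Suppose that $F$ is non-empty at the end. For each $e\in F$, choose a
solution of $\cE(F)$ with $z_e\geq1$. Adding these solutions and clearing
denominators, we obtain a solution in which every $z_e$ is a positive
integer. Take $z_e$ parallel copies of each $e\in F$. All these edges are
reachable from $o$, and the vertex equations say that in-degrees equal
out-degrees. Euler's theorem therefore gives a tour which uses each
$e\in F$ exactly $z_e$ times. The label equations say that it is balanced.
\end{proof}

\begin{theorem}[Pratt-Hartmann]
\label{theo:main}
Finite satisfiability of $\cGC^2$-formulas, with subscripts in binary, is
decidable in EXPTIME.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lma:nf}. For each truth assignment to the 0-ary
predicates, construct $G$ and run the test of Lemma~\ref{lma:ptime}. This
takes exponential time in all. By Lemmas~\ref{lma:necessary}
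and~\ref{lma:sufficient}, the formula has a finite model just in case one
of the tests succeeds.
\end{proof}

\begin{remark}
The equations alone would not suffice, since a solution may put weight on
loops at a state which it never enters. Test~(i) removes such loops, and
does the work of the conditional constraints in~\cite{ph,blt}. Note also
that the algorithm writes down neither the tour nor the model.
\end{remark}

\section{The Satisfiability Problem}
\label{sec:sat}
If infinite models are allowed, it matters only which labels occur, and
not how often. Call a tour \emph{symmetric} if the set of its labels is
closed under taking inverses.

\begin{lemma}
\label{lma:symmetric}
The sentence $\phi$ has a model if and only if $G$ has a symmetric tour.
\end{lemma}
\begin{proof}
Let $\fA\models\phi$ and $a\in A$. For each 2-type $\tau$, retain $C+1$ of
the elements $b\neq a$ with $\tp^\fA[a,b]=\tau$, or all of them if there
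are fewer. Discarding the rest changes no count capped at $C+1$. So $a$
satisfies $\alpha$ in the finite substructure that remains, and its star
there is good by Lemma~\ref{lma:star}. These stars have bounded length,
so only finitely many arise as $a$ varies. They form a tour whose labels
are exactly the 2-types realized in $\fA$, and this tour is symmetric.

Conversely, given a symmetric tour, grow a tree in which each node carries
one of the stars of the tour, and has the 1-type of that star. The root
carries any of them. For each occurrence of a label $\tau$ in the star of
a node $a$, except the occurrence reserved for its parent, create a child
$b$ and set $\tp^\fA[a,b]=\tau$. Let $b$ carry a star containing
$\tau^{-1}$, and reserve one occurrence of that label for $a$. Give all
remaining pairs null 2-types. By Lemma~\ref{lma:star}, every node
satisfies $\alpha$.
\end{proof}

\begin{theorem}[Kazakov]
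Satisfiability of $\cGC^2$-formulas, with subscripts in binary, is
decidable in EXPTIME.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lma:nf} and~\ref{lma:symmetric}, it suffices to test for a
symmetric tour in time polynomial in the size of $G$. Repeatedly delete
any edge which lies on no tour of the remaining graph, or whose label
$\tau$ is such that no remaining edge has label $\tau^{-1}$. The edges of a
symmetric tour are never deleted. If some edges survive, concatenate one
surviving tour through each of them; the result is symmetric.
\end{proof}

This last procedure is a form of type elimination, as is the
satisfiability algorithm of Lu and Tan~\cite{lutan} for the logic with
local Presburger quantifiers.

\begin{thebibliography}{99}

\bibitem{blt}
M.~Benedikt, C.-H.~Lu and T.~Tan.
Analysis of logics with arithmetic.
In \emph{CSL 2026}, LIPIcs 363, article 27, 2026. arXiv:2508.03574.

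\bibitem{calvanese}
D.~Calvanese.
Finite model reasoning in description logics.
In \emph{KR 1996}, pages 292--303, 1996.

\bibitem{cm}
E.~Cohen and N.~Megiddo.
Strongly polynomial-time and NC algorithms for detecting cycles in
periodic graphs.
\emph{Journal of the ACM}, 40(4):791--830, 1993.

\bibitem{graedel}
E.~Gr\"adel.
On the restraining power of guards.
\emph{Journal of Symbolic Logic}, 64(4):1719--1742, 1999.

\bibitem{gt}
J.~L.~Gross and T.~W.~Tucker.
\emph{Topological Graph Theory}. Wiley, 1987.

\bibitem{kazakov}
Y.~Kazakov.
A polynomial translation from the two-variable guarded fragment with
number restrictions to the guarded fragment.
In \emph{JELIA 2004}, LNCS 3229, pages 372--384, 2004.

\bibitem{khachiyan}
L.~G.~Khachiyan.
A polynomial algorithm in linear programming.
\emph{Soviet Mathematics Doklady}, 20:191--194, 1979.

\bibitem{ks}
S.~R.~Kosaraju and G.~F.~Sullivan.
Detecting cycles in dynamic graphs in polynomial time.
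In \emph{STOC 1988}, pages 398--406, 1988.

\bibitem{lutan}
C.-H.~Lu and T.~Tan.
On two-variable guarded fragment logic with expressive local Presburger
constraints.
\emph{Logical Methods in Computer Science}, 20(3), article 16, 2024.

\bibitem{lst}
C.~Lutz, U.~Sattler and L.~Tendera.
The complexity of finite model reasoning in description logics.
\emph{Information and Computation}, 199:132--171, 2005.

\bibitem{otto}
M.~Otto.
Modal and guarded characterisation theorems over finite transition
systems.
\emph{Annals of Pure and Applied Logic}, 130:173--205, 2004.

\bibitem{ph}
I.~Pratt-Hartmann.
Complexity of the guarded two-variable fragment with counting quantifiers.
\emph{Journal of Logic and Computation}, 17(1):133--155, 2007.
arXiv:cs/0601112.

\bibitem{ssmh}
H.~Seidl, T.~Schwentick, A.~Muscholl and P.~Habermehl.
Counting in trees for free.
In \emph{ICALP 2004}, LNCS 3142, pages 1136--1149, 2004.

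\end{thebibliography}
\end{document}
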